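\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,algorithm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Tay}{\mathrm{Tay}}
\DeclareMathOperator{\diag}{diag}

\title{Convergence and failure of the infinite Arnoldi method\\ for nonlinear eigenvalue problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The infinite Arnoldi method solves an analytic nonlinear eigenvalue problem (NEP) by applying the Arnoldi method to an operator on polynomials. This operator is in general unbounded, so classical spectral approximation theory does not say whether the method converges. We prove that, for entire NEPs of finite order and a generic starting vector, every eigenvalue is a limit of Ritz values in both the Taylor and the Chebyshev version. For delay eigenvalue problems, the Chebyshev version converges superlinearly. For arbitrary entire NEPs, convergence holds along a set of steps of density one. In contrast, analyticity in a disc is not sufficient. We give a diagonal $2\times2$ algebraic NEP whose only eigenvalue in the disc of analyticity is simple and is missed by the Taylor version at every large step, for every starting vector with nonzero entries. The Chebyshev version can fail as well. Finally, with geometric weights the same Krylov subspaces yield the eigenvalues in any smaller disc, without spurious Ritz values.
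\end{abstract}

\section{Introduction}

Consider the nonlinear eigenvalue problem (NEP)
\begin{equation}\label{nep}
T(\lambda)x=0,\qquad T(\lambda)=\sum_{j\ge0}T_j\lambda^j\in\C^{n\times n},
\end{equation}
where $T$ is holomorphic for $|\lambda|<\rho\le\infty$ and $T_0$ is nonsingular. The eigenvalues are the zeros of $\det T$. The case $\rho=\infty$ includes the characteristic equations of delay systems. A finite $\rho$ is typical of problems with absorbing boundary conditions, such as waveguides. See \cite{GT} for a survey.

The infinite Arnoldi method was introduced by Jarlebring, Meerbergen and Michiels, first for delay problems \cite{JMM10} and then for general NEPs \cite{JMM12}. For a $\C^n$-valued polynomial $\varphi(\theta)=\sum_ja_j\theta^j/j!$, let
\begin{equation}\label{op}
(\B\varphi)(\theta)=\int_0^\theta\varphi(t)\,dt-T_0^{-1}\sum_{j}T_{j+1}a_j .
\end{equation}
Formally, $\B(e^{\lambda\theta}x)=\lambda^{-1}e^{\lambda\theta}x$ exactly when $T(\lambda)x=0$. The method is Algorithm~\ref{alg}. It cannot break down, because $\B$ raises the degree by one. We study it in exact arithmetic and without restarts.

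\begin{algorithm}[ht]
\caption{The infinite Arnoldi method}\label{alg}
\begin{enumerate}
\item Choose an inner product on $\C^n$-valued polynomials and a vector $x_0\ne0$, regarded as a constant polynomial.
\item Orthonormalize $x_0,\B x_0,\dots,\B^kx_0$ by the Arnoldi process, obtaining $v_0,\dots,v_k$.
\item Form the Hessenberg matrix $H_k=(\langle\B v_j,v_i\rangle)_{i,j=0}^{k-1}$.
\item Return the zeros of $Q_k(\lambda)=\det(I-\lambda H_k)$, which we call the Ritz values.
\end{enumerate}
\end{algorithm}

Two inner products are in use. The \emph{Taylor version} takes
\[
\|\varphi\|_{\Tay}^2=\sum_j\|a_j\|^2/j!^2,
\]
where $\|a_j\|$ is the Euclidean norm. The \emph{Chebyshev version} takes the Euclidean norm of the Chebyshev coefficients of $\varphi$ on a fixed real interval. The next definition covers both.

\begin{definition}
An inner product is \emph{admissible} if there is a $K$ such that
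$K^{-k}\|\varphi\|_{\Tay}\le\|\varphi\|\le K^k\|\varphi\|_{\Tay}$
for all $k\ge1$ and all $\varphi$ of degree at most $k$.
\end{definition}

By Bernstein's growth inequality, the maxima of a polynomial of degree $k$ on two fixed intervals or discs differ by a factor of at most $K^k$. Hence the Chebyshev inner product on any interval is admissible, and so are the inner products obtained by rescaling $\theta$.

As in every Krylov method, the starting vector must contain the desired eigenvalue. Put
\[
b=T_0x_0,\qquad f(\lambda)=T(\lambda)^{-1}b=\sum_{j\ge0}f_j\lambda^j .
\]

\begin{definition}
An eigenvalue $\lambda_*$ is \emph{excited to order} $\nu\ge1$ if $f$ has a pole of order $\nu$ at $\lambda_*$. We then write $r_k$ for the distance from $\lambda_*$ to the $\nu$th nearest Ritz value at step $k$. Ritz values are counted with multiplicity, and $r_k=\infty$ if there are fewer than $\nu$ of them.
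\end{definition}

Unless $x_0$ lies in a proper subspace depending on $\lambda_*$, the number $\nu$ is the order of the pole of $T^{-1}$, that is, the largest partial multiplicity of $\lambda_*$. A Gaussian $x_0$ therefore excites all eigenvalues to full order almost surely. The question addressed in this paper is whether $r_k\to0$ for every excited eigenvalue in $|\lambda|<\rho$.

The convergence of Algorithm~\ref{alg} has been expected from its equivalence to the Arnoldi method and is well supported by experiments \cite{JMM10,JMM12,JMR}. We know of no proof or counterexample. When $\B$ is compact, the classical theory \cite{Osborn} applies, but this is a severe restriction. In the Taylor norm, $\B$ is unbounded whenever the Taylor series of $T$ has a finite radius of convergence, and also for a single delay larger than one. In the Chebyshev norm of \cite{JMM10}, it contains the unbounded functional $\varphi\mapsto\varphi(0)$.

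Previous analyses concern other questions. Restarting is studied in \cite{JMM14,MJ}, and the compact representation of the basis in \cite{JMR,VMM}. Jarlebring and Correnty \cite{JC} bound the residuals of the related infinite GMRES method for linear systems, and Liu, Roman and Shao \cite{LRS} study its weighting. The connection between Krylov methods and vector-valued Pad\'e approximation is known; see Sidi \cite{Sidi}. Least-squares Pad\'e approximants are analyzed in \cite{BNPP} for problems with normal operators.

We will show that the answer depends on whether $T$ is entire. If $T$ is entire of finite order, then $r_k\to0$ for every admissible inner product, with no assumption on the multiplicities or the distribution of the eigenvalues. For the delay method of \cite{JMM10} we obtain $r_k\le(\log k)^{-ck}$. If $T$ is entire of arbitrary growth, then $r_k\to0$ along a set of steps of density one.

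For finite $\rho$, the answer is negative. We will exhibit a problem that is holomorphic in the unit disc and has a simple eigenvalue $12/13$, a fixed neighborhood of which contains no Ritz value of the Taylor version at any large step. Moreover, every admissible inner product fails on some problem of the same family. The Krylov subspaces are not at fault, since a geometrically weighted inner product extracts the eigenvalue from them.

Section~\ref{sec:ls} describes the Ritz values by a least-squares problem. Section~\ref{sec:entire} proves convergence for entire NEPs, and section~\ref{sec:fail} proves failure in a disc. Section~\ref{sec:geom} treats geometric weights, and section~\ref{sec:concl} contains concluding remarks.

Throughout, $k\ge1$. The letters $c,C>0$ and $K\ge1$ denote constants that are independent of $k$ and may change from line to line. We write $[g]_k$ for the Taylor polynomial of degree $k$ of $g$ at the origin, and $[z^j]p$ for the coefficient of $z^j$ in $p$.

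\section{A least-squares characterization of the Ritz values}\label{sec:ls}

The results of this section hold for any inner product. For a scalar polynomial $Q$ of degree at most $k$ with $Q(0)=1$, write
\begin{equation}\label{phiQ}
[Qf]_k=\sum_{j=0}^ka_j\lambda^{k-j},\qquad \varphi_Q(\theta)=\sum_{j=0}^ka_j\frac{\theta^j}{j!}.
\end{equation}
For $Q=Q_k$ we denote these objects by $R_k=[Q_kf]_k$, $a_{k,j}$ and $\varphi_k$. Let $\|Q_k\|\ge1$ be the largest modulus of a coefficient of $Q_k$. Since $f$ is holomorphic at the origin,
\begin{equation}\label{crude}
\|a_{k,j}\|\le K^k\|Q_k\|,\qquad 0\le j\le k.
\end{equation}

\begin{lemma}\label{ls}
The polynomial $Q_k$ is the unique minimizer of $\|\varphi_Q\|$, and $\varphi_k$ is a nonzero multiple of $v_k$. Moreover,
\begin{equation}\label{W}
TR_k=Q_kb+W_k,\qquad W_k(\lambda)=\sum_{j=0}^k\lambda^{k-j}\,T^{>j}(\lambda)\,a_{k,j},
\end{equation}
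where $T^{>j}(\lambda)=\sum_{l>j}T_l\lambda^l$.
\end{lemma}

\begin{proof}
From $Tf=b$ we have $f_0=x_0$ and $f_{l+1}=-T_0^{-1}\sum_{j=0}^lT_{j+1}f_{l-j}$. Induction and \eqref{op} give
$\B^lx_0=\sum_{j=0}^lf_{l-j}\theta^j/j!$.
Hence $\varphi_Q=q(\B)x_0$, where $q(z)=z^kQ(1/z)$ ranges over all monic polynomials of degree $k$. By the Arnoldi recurrence, the characteristic polynomial of $H_k$ makes $q(\B)x_0$ a nonzero multiple of $v_k$. This vector is orthogonal to $x_0,\dots,\B^{k-1}x_0$, which proves the minimality.

Next, $TR_k=Q_kb+O(\lambda^{k+1})$. Thus $Q_kb$ consists of the terms of $TR_k$ of degree at most $k$, and the remaining terms form $W_k$.
\end{proof}

The next lemma converts a bound for $W_k$ into a bound for $r_k$. Let $\lambda_*$ be excited to order $\nu$. Fix $\delta\in(0,1]$ such that
\[
\D=\{\lambda:|\lambda-\lambda_*|\le\delta\}
\]
lies in $0<|\lambda|<\rho$ and contains no other eigenvalue. Let $w_k=\max_{\D}\|W_k\|$, and let $N_k\le k$ be the number of Ritz values in the interior of $\D$.

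\begin{lemma}\label{loc}
We have $|Q_k^{(l)}(\lambda_*)|\le Cw_k$ for $0\le l<\nu$, and
\begin{equation}\label{locbound}
\left(\frac{\min\{r_k,\delta\}}2\right)^{N_k}\le K^k\frac{w_k}{\|Q_k\|}.
\end{equation}
In particular, $\min\{r_k,\delta\}\le K(w_k/\|Q_k\|)^{1/k}$.
\end{lemma}

\begin{proof}
By \eqref{W}, $Q_kf-R_k=-T^{-1}W_k$ is $O(w_k)$ on $\partial\D$. Cauchy's formula shows that the principal part of $Q_kf$ at $\lambda_*$ has coefficients $O(w_k)$. Some component of $f$ equals $(\lambda-\lambda_*)^{-\nu}g$ with $g(\lambda_*)\ne0$. The first $\nu$ Taylor coefficients of $Q_kg$ at $\lambda_*$ are therefore $O(w_k)$, and so are those of $Q_k$.

Put $r=\min\{r_k,\delta\}$. We may assume $r>0$. Factor $Q_k=GF$, where $G$ is monic and collects the zeros in $|\lambda-\lambda_*|<r$. Its degree $d$ is at most $\nu-1$. Choose $\lambda'$ on the unit circle with $|Q_k(\lambda')|\ge\|Q_k\|$. For $|\lambda-\lambda_*|\le r/2$,
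\[
\frac{Q_k(\lambda')}{F(\lambda)}=G(\lambda')\prod_{F(\mu)=0}\frac{\lambda'-\mu}{\lambda-\mu}.
\]
Here $|G(\lambda')|\le C$. Each of the $N_k-d$ zeros of $F$ in the interior of $\D$ contributes a factor of modulus at most $K/(r/2)$. Every other zero has $|\lambda-\mu|\ge\delta/2$ and contributes at most $1+2|\lambda'-\lambda|/\delta\le K$. Hence
\[
|1/F(\lambda)|\le K^k(r/2)^{d-N_k}/\|Q_k\|.
\]
By Cauchy's estimate, the Taylor coefficients of $1/F$ at $\lambda_*$ of orders $0,\dots,d$ are at most $K^k(r/2)^{-N_k}/\|Q_k\|$. The coefficient of order $d$ of $G=Q_k\cdot(1/F)$ equals one. Combining these facts with the first assertion gives
$1\le K^kw_k(r/2)^{-N_k}/\|Q_k\|$, which is \eqref{locbound}. The last assertion follows from $N_k\le k$ and $r/2<1$.
\end{proof}

\section{Convergence of the Ritz values for entire problems}\label{sec:entire}

We first assume that, for some $\alpha\in(0,1]$,
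\begin{equation}\label{order}
\|T_j\|\le K^{j+1}/j!^{\alpha},\qquad j\ge0.
\end{equation}
Every entire $T$ of finite order satisfies \eqref{order} for some $\alpha$. The case $\alpha=1$ is that of exponential type.

\begin{theorem}\label{main}
Suppose that \eqref{order} holds and that the inner product is admissible. Then every excited eigenvalue satisfies, for all large $k$,
\begin{equation}\label{rate}
N_k\ge\nu,\qquad r_k^{\,N_k}\le\frac{K^k}{k!^{\alpha^2}}.
\end{equation}
In particular, $r_k=O(k^{-\alpha^2})$, so at least $\nu$ Ritz values converge to $\lambda_*$.
\end{theorem}

\begin{proof}
Since $j!/(l!(j-l)!)\le2^j$, coefficient bounds of the form \eqref{order} are preserved by sums and products. They therefore hold for the entire functions
\[
d=\det T/\det T_0,\qquad u=df=\operatorname{adj}(T)b/\det T_0=\sum_ju_j\lambda^j.
\]
The choice $Q=[d]_k$ gives $[Qf]_k=[u]_k$, and so
\[
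\|\varphi_Q\|_{\Tay}\le\sum_{j=0}^k\frac{\|u_{k-j}\|}{j!}
\le K^k\sum_{j=0}^k\frac1{((k-j)!\,j!)^\alpha}\le\frac{K^k}{k!^\alpha}.
\]
By Lemma~\ref{ls} and admissibility, $\|\varphi_k\|_{\Tay}\le K^k/k!^\alpha$. Thus $\|a_{k,j}\|\le K^kj!/k!^\alpha$. Using \eqref{crude}, $\|Q_k\|\ge1$ and $\min\{1,t\}\le t^\alpha$, we obtain
\[
\|a_{k,j}\|\le K^k\|Q_k\|\min\Bigl\{1,\frac{j!}{k!^\alpha}\Bigr\}
\le K^k\|Q_k\|\frac{j!^\alpha}{k!^{\alpha^2}}.
\]
From \eqref{order} and $l!\ge j!(l-j)!$ it follows that $\|T^{>j}\|\le K^{j+1}/j!^\alpha$ on $\D$. Substitution in \eqref{W} gives
\[
w_k\le K^k\|Q_k\|/k!^{\alpha^2}.
\]
Lemma~\ref{loc} and $k!\ge(k/e)^k$ now show that $\min\{r_k,\delta\}=O(k^{-\alpha^2})$. Hence $r_k<\delta$ for large $k$, which means $N_k\ge\nu$, and \eqref{locbound} becomes \eqref{rate}.
\end{proof}

\begin{remark}
For $\alpha=1$, the factorial in \eqref{rate} cannot be improved. For $T(\lambda)=e^\lambda-2$, the Taylor version gives $Q_k=[T/T_0]_k$. At $\lambda_*=\log2$ we then have $N_k=1$ for large $k$ and $r_k\sim\lambda_*^{k+1}/(2(k+1)!)$.
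\end{remark}

By \eqref{rate}, convergence is superlinear unless many Ritz values gather near $\lambda_*$. We next bound their number. Let $M_k$ be the larger of $e^e$ and the norm of $\B$ on the polynomials of degree less than $k$.

\begin{theorem}\label{count}
For the Taylor and the Chebyshev version, $N_k\le C\log M_k/\log\log M_k$.
\end{theorem}

\begin{proof}
Write $\B=V+F$, where $V$ is integration with the zeroth Taylor or Chebyshev coefficient of the result set to zero. Then $F$ maps into the constants and has rank at most $n$. In the monomial or Chebyshev basis, respectively, $V$ is a block tridiagonal matrix whose $j$th block column has entries $O(1/(j+1))$. Thus $V$ is the product of a bounded operator and $\diag(I_n,I_n/2,I_n/3,\dots)$, and its singular values satisfy $s_l(V)\le C/l$.

Since $H_k$ is a compression of $\B$, we obtain $s_l(H_k)\le M_k$ and $s_{n+l}(H_k)\le C/l$ for $l\ge1$. The $N=N_k$ Ritz values in the interior of $\D$ give $N$ eigenvalues of $H_k$ of modulus at least $(|\lambda_*|+\delta)^{-1}$. By Weyl's inequality, the product of their moduli is at most $s_1(H_k)\cdots s_N(H_k)$. If $N>n$, this yields
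\[
(N-n)!\le K^NM_k^{\,n}.
\]
Hence $N\log N\le C(N+\log M_k)$, and the assertion follows.
\end{proof}

\begin{corollary}\label{delay}
Let $\lambda_*$ be excited. The following bounds hold for all large $k$.
\begin{enumerate}
\item[(i)] If $T$ has exponential type, then $r_k\le\exp(-c\log^2k)$ for the Taylor and the Chebyshev version.
\item[(ii)] If
\[
T(\lambda)=-\lambda I+\int_{[-\tau,0]}e^{\lambda t}\,dA(t)
\]
with a finite matrix-valued measure $A$, then $r_k\le(\log k)^{-ck}$ for the Chebyshev version on $[-\tau,0]$.
\end{enumerate}
\end{corollary}

\begin{proof}
In both cases $\alpha=1$, so \eqref{rate} gives $\log r_k\le-ck\log k/N_k$.

In case (i), \eqref{op}, \eqref{order} and admissibility give $M_k\le CK^k$. Hence $N_k=O(k/\log k)$ by Theorem~\ref{count}.

In case (ii), let $\psi(\theta)=\int_0^\theta\varphi$. Then \eqref{op} reads
\[
\B\varphi=\psi+T_0^{-1}\Bigl(\varphi(0)-\int_{[-\tau,0]} dA(t)\,\psi(t)\Bigr).
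\]
For $\deg\varphi<k$ we obtain $\|\B\varphi\|\le C\max_{[-\tau,0]}\|\varphi(t)\|\le C\sqrt k\,\|\varphi\|$. Hence $N_k=O(\log k/\log\log k)$.
\end{proof}

Part (ii) covers discrete and distributed delays, and it shows that the method of \cite{JMM10} converges superlinearly. We now remove the growth condition, at the price of a sparse set of exceptional steps.

\begin{theorem}\label{density}
Let $T$ be entire and let the inner product be admissible. For every excited eigenvalue and every $\eta>0$, the set $\{k:r_k>\eta\}$ has density zero.
\end{theorem}

\begin{proof}
Fix $\epsilon\in(0,1)$ and put $m_k=2\lceil\epsilon k\rceil$. Let $\Pi_m$ be the orthogonal projector onto the $nm$-dimensional space of polynomials of degree less than $m$. Call $k$ exceptional if $\|\Pi_{m_k}v_k\|^2>1/2$. By Bessel's inequality,
\[
\sum_{k\le L}\|\Pi_{m_k}v_k\|^2\le\sum_{k\le L}\|\Pi_{m_L}v_k\|^2\le nm_L.
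\]
The exceptional steps thus have upper density at most $4n\epsilon$.

Let $k$ be nonexceptional and write $m=m_k$. Since $\varphi_k$ is a multiple of $v_k$, admissibility and \eqref{crude} give
\[
\|\varphi_k\|\le\sqrt2\,\|(I-\Pi_m)\varphi_k\|
\le\sqrt2\,\Bigl\|\sum_{j\ge m}a_{k,j}\frac{\theta^j}{j!}\Bigr\|\le\frac{K^k\|Q_k\|}{m!}.
\]
For $j\le m/2$ it follows that $\|a_{k,j}\|\le K^k\|Q_k\|/(m/2)!$. For $j>m/2$ we use \eqref{crude}. Then \eqref{W} yields
\[
\frac{w_k}{\|Q_k\|}\le K^k\Bigl(\frac1{(m/2)!}+\sum_{l>m/2}\|T_l\|(|\lambda_*|+\delta)^l\Bigr).
\]
Since $T$ is entire and $m/2\ge\epsilon k$, the $k$th root of the right-hand side tends to zero. By Lemma~\ref{loc}, $r_k\to0$ along the nonexceptional steps. Hence $\{k:r_k>\eta\}$ has upper density at most $4n\epsilon$, and $\epsilon$ was arbitrary.
\end{proof}

\begin{remark}
Eigenvectors can be recovered by refined extraction, which Jia and Zheng \cite{JZ} developed for NEPs. Let $\lambda_*$ be simple and excited, with unit eigenvector $x_*$, and let $\mu_k\to\lambda_*$ be Ritz values. The coefficient vectors of $v_0,\dots,v_k$ span $\mathcal W_k=\operatorname{span}\{f_0,\dots,f_k\}$. For large $k$ this space contains all values of $f$, and hence its residue, which is a multiple of $x_*$. Let $\widehat x_k$ minimize $\|T(\mu_k)x\|$ over the unit vectors of $\mathcal W_k$. Comparison with $x_*$ gives $\|T(\lambda_*)\widehat x_k\|=O(|\mu_k-\lambda_*|)$. Since $T(\lambda_*)$ has rank $n-1$, we obtain $\sin\angle(\widehat x_k,x_*)=O(|\mu_k-\lambda_*|)$.
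\end{remark}

\section{Failure of the method in a disc}\label{sec:fail}

We show that the results of section~\ref{sec:entire} do not extend to finite $\rho$.

\begin{example}\label{ex}
For $|\omega|=1$ and $s=2/3$, let
\[
T(\lambda)=\frac1{1-\omega\lambda}\begin{pmatrix}\beta(\lambda)-s&0\\0&1\end{pmatrix},
\qquad \beta(\lambda)=\frac{\lambda}{1+\sqrt{1-\lambda^2}}.
\]
This function is holomorphic in the unit disc, where $\beta$ is univalent. Its only eigenvalue there is $\lambda_*=12/13$, which is simple. We assume that both entries of $x_0$ are nonzero, so that $\lambda_*$ is excited.
\end{example}

\begin{theorem}\label{fail}
Apply the Taylor version to Example~\ref{ex} with $\omega=\ii$. Then each compact subset of
\[
\Lambda=\{\lambda:\ |\lambda|<1,\ |\lambda\beta(\lambda)|>\sqrt2-1\}
\]
is free of Ritz values for all sufficiently large $k$. The open set $\Lambda$ contains $\lambda_*$, since $\lambda_*\beta(\lambda_*)=8/13$.
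\end{theorem}

\begin{theorem}\label{failall}
Fix an admissible inner product and $x_0$ as in Example~\ref{ex}. There are a disc $\D$ centered at $\lambda_*$, an arc $\Gamma$ of the unit circle and steps $k_1<k_2<\cdots$ with the following property. For almost every $\omega\in\Gamma$, the disc $\D$ is free of Ritz values at step $k_l$ for all sufficiently large $l$.
\end{theorem}

The proofs use the classical fact that the Pad\'e denominators of $\beta$ are Chebyshev polynomials. Let $z=1/\lambda$, and let $\Phi=\Phi(z)=z+\sqrt{z^2-1}$ be the branch with $|\Phi|>1$ off $[-1,1]$. Then $\beta(1/z)=1/\Phi$ and $z=(\Phi+\Phi^{-1})/2$. For every integer $l$, put
\[
U_l(z)=\frac{\Phi^{l+1}-\Phi^{-l-1}}{\Phi-\Phi^{-1}}.
\]
For $l\ge0$ this is the Chebyshev polynomial of the second kind. Also $U_{-1}=0$ and $U_{-l}=-U_{l-2}$. Direct substitution gives
\begin{equation}\label{cheb}
U_l/\Phi=U_{l-1}+\Phi^{-l-1},\qquad U_{m-1}U_l-U_mU_{l-1}=U_{m-l-1}.
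\end{equation}
For $j\ge0$ define
\[
u_j=z^{\lfloor j/2\rfloor}U_{\lceil j/2\rceil},\qquad
\widetilde u_j=z^{\lfloor j/2\rfloor}U_{\lceil j/2\rceil-1},\qquad
p_j=\widetilde u_j-su_j.
\]
Then $u_j$ has degree $j$. By \eqref{cheb}, $\widetilde u_j$ is the polynomial part at infinity of $u_j/\Phi$.

\begin{lemma}\label{structure}
Consider Example~\ref{ex} with an admissible inner product. For each $k$ there is a polynomial $p=\sum_{j=0}^k\gamma_jp_j$, independent of $\omega$ and with $\gamma_k=1$, such that every Ritz value $1/z$ in the unit disc satisfies
\begin{equation}\label{ritzeq}
zp(z)=\omega p(\omega).
\end{equation}
The coefficients satisfy
\begin{equation}\label{gamma}
|\gamma_j|\le K^k\,\frac{\lfloor j/2\rfloor!}{\lfloor k/2\rfloor!}.
\end{equation}
For the Taylor version they are real, and $K^k$ can be replaced by a constant.
\end{lemma}

\begin{proof}
The vector $b=(b_1,b_2)^T$ has nonzero entries and does not depend on $\omega$. We have
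\[
f=(1-\omega\lambda)\bigl(b_1/(\beta-s),\,b_2\bigr)^T.
\]
Given $Q$, put $P=[(1-\omega\lambda)Q]_k$ and $X=[P/(\beta-s)]_k$. Then
\[
[Qf]_k=(b_1X,\,b_2P)^T,\qquad P=[\beta X]_k-sX,
\]
and $X$ ranges over all polynomials of degree at most $k$ with $X(0)=-1/s$. With $\kappa=-s2^{\lceil k/2\rceil}$ we may therefore write
\[
u:=\kappa z^kX(1/z)=\sum_{j=0}^k\gamma_ju_j,\qquad\gamma_k=1,
\]
where $\gamma_0,\dots,\gamma_{k-1}$ are free. Put $\widetilde u=\sum_j\gamma_j\widetilde u_j$. Then $p:=\widetilde u-su=\kappa z^kP(1/z)$, and the vectors in \eqref{phiQ} are
\[
a_j=\kappa^{-1}\bigl(b_1[z^j]u,\ b_2[z^j]p\bigr)^T.
\]
The minimization of $\|\varphi_Q\|$ over the $\gamma_j$ thus does not involve $\omega$. From now on the $\gamma_j$ denote the minimizer. Since $Q_k=[P/(1-\omega\lambda)]_k$, the polynomial $\kappa z^kQ_k(1/z)$ is the polynomial part of $zp(z)/(z-\omega)$. This equals $(zp(z)-\omega p(\omega))/(z-\omega)$, which proves \eqref{ritzeq}.

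For a scalar polynomial $g$ let $\|g\|_*^2=\sum_j|[z^j]g|^2/j!^2$. Then
\begin{equation}\label{objective}
\kappa^2\|\varphi_Q\|_{\Tay}^2=|b_1|^2\|u\|_*^2+|b_2|^2\|\widetilde u-su\|_*^2.
\end{equation}
This expression is invariant under conjugation of the $\gamma_j$, so its unique minimizer is real. It is also equivalent to $\|u\|_*^2+\|\widetilde u\|_*^2$, with constants independent of $k$.

The explicit formula for $U_h$ gives $|[z^l]U_h|=2^l\binom{(h+l)/2}{l}$ when $h-l$ is even and nonnegative. The other coefficients vanish. Hence
\begin{equation}\label{Ucoef}
|[z^l]U_h|\le2^l\binom{m+1}{l}\qquad(-1\le h\le m+1).
\end{equation}
Taking $m=\lfloor k/2\rfloor$ and using $(m+l)!\ge m!\,(m+1)^l$, we find
\[
\|u_k\|_*,\ \|\widetilde u_k\|_*\le\sum_{l\ge0}\frac{2^l(m+1)^l}{l!\,(m+l)!}\le\frac{e^2}{m!}.
\]
Comparing the minimizer with the choice $u=u_k$ now yields
\begin{equation}\label{small}
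\|u\|_*+\|\widetilde u\|_*\le K^k/\lfloor k/2\rfloor!.
\end{equation}
For the Taylor version, \eqref{objective} gives the same bound with a constant in place of $K^k$.

It remains to recover the $\gamma_j$ from $u$ and $\widetilde u$. Set $\gamma_j=0$ for $j>k$. For any $m\ge0$, \eqref{cheb} gives
\[
\Delta_m:=U_{m-1}u-U_m\widetilde u=\sum_j\gamma_jz^{\lfloor j/2\rfloor}U_{m-\lceil j/2\rceil-1}.
\]
Write $l=\lceil j/2\rceil$. If $l<m$, the polynomial multiplying $\gamma_j$ has leading coefficient $2^{m-l-1}$, and its degree is $m-1$ for even $j$ and $m-2$ for odd $j$. If $l=m$, it vanishes. If $l>m$, it is divisible by $z^{m+1}$, except that it equals $-z^m$ for $j=2m+1$. Therefore
\[
[z^m]\Delta_m=-\gamma_{2m+1},\qquad[z^{m-1}]\Delta_m=\sum_{l<m}2^{m-l-1}\gamma_{2l},
\]
and so $\gamma_{2m}=[z^m]\Delta_{m+1}-2[z^{m-1}]\Delta_m$.

For $-1\le h\le m+1$ and any polynomial $g$, \eqref{Ucoef} gives
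\[
|[z^m](U_hg)|\le\|g\|_*\sum_{l=0}^m2^l\binom{m+1}{l}(m-l)!
\le m!\,\|g\|_*\sum_{l\ge0}\frac{2^l(l+1)}{l!}=3e^2m!\,\|g\|_*.
\]
Here we used $(m+1)/(m+1-l)\le l+1$ for $0\le l\le m$. Consequently
$|\gamma_j|\le C\lfloor j/2\rfloor!\,(\|u\|_*+\|\widetilde u\|_*)$,
and \eqref{gamma} follows from \eqref{small}.
\end{proof}

Since $|z|\le|\Phi|$, the definition of $U_l$ gives
\begin{equation}\label{pj}
p_j(z)=A(z)\,(z\Phi)^{\lfloor j/2\rfloor}\,\Phi^{\,j\bmod2}+O(1),\qquad A(z)=\frac{1-s\Phi}{\Phi-\Phi^{-1}},
\end{equation}
uniformly in $j$ and in $z$ on compact subsets of $\C\setminus[-1,1]$. We use this to compare the two sides of \eqref{ritzeq}.

\begin{proof}[Proof of Theorem~\ref{fail}]
Let $m=\lfloor k/2\rfloor$ and $\chi=1+\sqrt2$, so that $\Phi(\ii)=\ii\chi$ and $A(\ii)\ne0$. By Lemma~\ref{structure}, all $\gamma_j$ are $O(1)$, and $\gamma_j=O(1/m)$ for $j<2m$. With $\gamma_{k+1}=0$, \eqref{pj} gives
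\[
p(\ii)=A(\ii)(-\chi)^m(\gamma_{2m}+\ii\chi\gamma_{2m+1})+O(\chi^m/m).
\]
The numbers $\gamma_{2m}$ and $\gamma_{2m+1}$ are real and one of them equals one. Hence $|p(\ii)|\ge c\chi^m$ for large $k$.

On a compact subset of $\Lambda$ we have $1<|z\Phi|=1/|\lambda\beta(\lambda)|\le\vartheta$ for some $\vartheta<\chi$. By \eqref{pj}, $|zp(z)|\le Ck\vartheta^m$ there. Thus \eqref{ritzeq} has no solution in this set for large $k$.
\end{proof}

For the second theorem we need Cartan's lemma \cite[Lecture 11]{Levin}: if $g$ is monic of degree $d$ and $H>0$, then $|g|\ge(H/e)^d$ outside discs whose radii sum to at most $2H$.

\begin{proof}[Proof of Theorem~\ref{failall}]
Let $\Gamma$ be a closed arc around $\ii$ on which $|\Phi|\ge2$. On $\Gamma$ we have $|\Phi|\le3$ and $|A|\ge c$. Since $z\Phi=13/8$ at $\lambda_*$, we can choose a closed disc $\D$, centered at $\lambda_*$ and inside the unit disc, on which $|z\Phi|\le1.7$. With $\gamma=\max_j|\gamma_j|\ge1$, \eqref{pj} gives
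\begin{equation}\label{upper}
|zp(z)|\le Ck\gamma\,1.7^{k/2}\qquad(1/z\in\D).
\end{equation}

Fix $0<t<1/(9e)$, and choose $\epsilon\in(0,1)$ such that $2^{1-\epsilon}t^{2\epsilon}>1.8$. Put $m=\lfloor(1-\epsilon)k/2\rfloor$. By \eqref{gamma}, $\max_{j<2m}|\gamma_j|$ decays faster than any geometric sequence. For large $k$ the maximum $\gamma$ is therefore attained at some $j\ge2m$. Using $z\Phi=(\Phi^2+1)/2$ in \eqref{pj}, we obtain on $\Gamma$
\[
p(\omega)=A(\omega)(\omega\Phi(\omega))^mG(\Phi(\omega))+O(k\gamma),
\]
where
\[
G(w)=\sum_{j=2m}^k\gamma_j\Bigl(\frac{w^2+1}2\Bigr)^{\lfloor j/2\rfloor-m}w^{\,j\bmod2}
\]
has degree $d\le\epsilon k+2$.

Write $G(w)=G_0(y)+wG_1(y)$ with $y=(w^2+1)/2$. One of $G_0,G_1$ has a coefficient of modulus $\gamma$, and hence has modulus at least $\gamma$ at some point with $|y|=1$. The corresponding points $\pm w$ satisfy $1\le|w|\le\sqrt3$. Since $2G_0=G(w)+G(-w)$ and $2wG_1=G(w)-G(-w)$, it follows that $\max_{|w|\le3}|G|\ge\gamma$.

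Let $g$ be the monic factor of $G$ that collects the zeros of modulus at most $6$. On $|w|\le3$, each linear factor of $g$ has modulus at most $9$, and the modulus of each other linear factor of $G$ varies by a factor of at most $3$. Hence $|G|\ge\gamma9^{-d}|g|$ on this disc. Cartan's lemma with $H=9et$ gives $|G|\ge\gamma t^d$ there, outside discs whose radii sum to at most $18et$.

Since $\omega=(\Phi+\Phi^{-1})/2$ is a Lipschitz function of $\Phi$, these discs exclude a subset of $\Gamma$ of measure at most $Ct$, with $C$ independent of $t$. For all other $\omega\in\Gamma$ and large $k$,
\[
|p(\omega)|\ge c\gamma\,2^mt^{\epsilon k+2}-Ck\gamma\ge\gamma\,1.8^{k/2}.
\]
By \eqref{upper} and \eqref{ritzeq}, $\D$ then contains no Ritz value.

As $t$ can be arbitrarily small, the measure of the set of $\omega\in\Gamma$ for which $\D$ contains a Ritz value at step $k$ tends to zero. Choose $k_1<k_2<\cdots$ so that these measures are summable, and apply the Borel--Cantelli lemma.
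\end{proof}

\begin{remark}
The failure is not caused by a multiple or clustered eigenvalue. It results from the interaction of two singularities on the boundary of the disc. The branch points force $P$ to grow exponentially at the pole $1/\omega$. The truncation error in $Q_k=[P/(1-\omega\lambda)]_k$ then dominates near $\lambda_*$.
\end{remark}

\section{Convergence with geometric weights}\label{sec:geom}

The Krylov subspaces do not depend on the inner product. For $0<\sigma<\rho$, consider
\begin{equation}\label{geom}
\|\varphi\|_\sigma^2=\sum_j\sigma^{-2j}\|a_j\|^2.
\end{equation}
This inner product is not admissible, and it makes $\B$ bounded. Using it only rescales the blocks of the Arnoldi vectors. The device is not new: it amounts to a scaled companion linearization, as in \cite{VMM,LRS}. We include its analysis to identify the cause of the failure in section~\ref{sec:fail}. The proof adapts Szeg\H{o}'s extremal argument for orthogonal polynomials on the circle \cite{Szego}.

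\begin{theorem}\label{geomthm}
With the inner product \eqref{geom}, $Q_k$ converges locally uniformly in $|\lambda|<\sigma$ to a function whose zeros are the poles of $f$, with the same multiplicities. An eigenvalue in this disc that is excited to order $\nu$ attracts exactly $\nu$ Ritz values, and
\[
\limsup_{k\to\infty}r_k^{1/k}\le(|\lambda_*|/\sigma)^{1/\nu}.
\]
The Ritz values have no other accumulation point in the disc.
\end{theorem}

\begin{proof}
Let $\|\cdot\|_{H^2}$ be the Hardy norm on $|\lambda|<\sigma$. By \eqref{phiQ}, $\sigma^k\|\varphi_Q\|_\sigma=\|[Qf]_k\|_{H^2}$.

Let $d$ be the polynomial with $d(0)=1$ whose zeros are the poles of $f$ in $|\lambda|\le\sigma$, with their multiplicities. Then $u=df$ is holomorphic on the closed disc. It has no zero there, by the choice of $d$ and because $Tf=b\ne0$. Since $\log\|u\|$ is smooth on $|\lambda|=\sigma$, there is a scalar function $g$, holomorphic in the open disc and continuous and zero-free on its closure, with $|g|=\|u\|$ on the circle.

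Put $Q_\infty=g(0)d/g$. Then $Q_\infty(0)=1$ and $\|Q_\infty f\|_{H^2}=|g(0)|$. Taking $Q=[Q_\infty]_k$ in Lemma~\ref{ls} gives $\|R_k\|_{H^2}\le|g(0)|$. In particular $\|a_{k,j}\|\le|g(0)|\sigma^{j-k}$, and \eqref{W} yields
\begin{equation}\label{Wgeom}
\|W_k(\lambda)\|\le|g(0)|\Bigl(\frac{|\lambda|}\sigma\Bigr)^{k+1}\sum_{l\ge1}l\,\|T_l\|\sigma^l,\qquad|\lambda|<\sigma.
\end{equation}

The $R_k$ form a normal family. Let $R$ be the limit of a subsequence, so that $\|R\|_{H^2}\le|g(0)|$. By \eqref{W} and \eqref{Wgeom}, the corresponding $Q_k$ converge to a holomorphic function $Q$ with $Q(0)=1$ and $TR=Qb$. Thus $R=hu$ with $h=Q/d$. The function $h$ is holomorphic because $u$ has no zeros, and $h(0)=1$. Since $|g|/\|u\|\to1$ uniformly at the boundary,
\[
\|hg\|_{H^2}=\|R\|_{H^2}\le|g(0)|=|(hg)(0)|.
\]
Hence $hg$ is constant and $Q=Q_\infty$. This proves that $Q_k\to Q_\infty$, and Hurwitz's theorem gives the assertions on the number of Ritz values.

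Finally, take $\D$ inside $|\lambda|<\sigma$. For large $k$, write $Q_k=G_kF_k$, where $G_k$ is monic and collects the $\nu$ zeros in $\D$. Then $1/F_k$ is uniformly bounded on $\D$. By the first assertion of Lemma~\ref{loc}, the nonleading Taylor coefficients of $G_k$ at $\lambda_*$ are $O(w_k)$, so $r_k=O(w_k^{1/\nu})$. Apply \eqref{Wgeom} and let $\delta\to0$.
\end{proof}

In Example~\ref{ex}, any $\sigma\in(12/13,1)$ produces a Ritz value that converges geometrically to $\lambda_*$. It is extracted from the very subspaces for which the Taylor version returns nothing near $\lambda_*$.

\section{Concluding remarks}\label{sec:concl}

The infinite Arnoldi method finds every excited eigenvalue of an entire NEP of finite order, although its operator is in general unbounded. For delay problems, the Chebyshev version does so superlinearly. For NEPs that are holomorphic only in a disc, the method can miss a simple, isolated eigenvalue, and this happens for every admissible inner product. Geometric weights restore convergence in any smaller disc.

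Some questions are not settled here. For entire functions of infinite order, we have proved convergence only along a set of steps of density one. Theorem~\ref{main} does not exclude spurious Ritz values, and we do not know whether the rates in Corollary~\ref{delay} are optimal. The effects of restarting and of rounding errors require a separate analysis.

\end{document}
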